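\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{them}[lemma]{Theorem}
\newtheorem{Cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Defi}{Definition}[section]
\newtheorem{rem}{Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\textbf{The Adjugate Matrix and the Generalized Spectral Characterization of Graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The arithmetic criteria for a graph to be determined by its generalized spectrum rest on bounds for the denominators of rational orthogonal matrices. Let $G$ be a graph on $n\ge 2$ vertices with adjacency matrix $A$, and suppose that its walk-matrix $W$ is non-singular, with invariant factors $d_1\mid\cdots\mid d_n$. Let $\ell$ be the level of a regular rational orthogonal matrix that conjugates $A$ to an adjacency matrix. Qiu, Wang, Wang and Zhang proved that $\ell\mid d_n/p$ if $p$ is an odd prime with $\rank_pW=n-1$, or if $p=2$ and $\rank_2W=\lceil n/2\rceil$. We give a short proof of this theorem from one classical fact: the adjugate of a singular matrix has rank at most one. The proof needs no rank hypothesis for $p=2$, which confirms a suspicion of those authors. A few more lines give $\ell^2\mid d_{n-1}d_n$, which proves a conjecture of Wang, Luo and Wang.
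\end{abstract}

\noindent\textbf{Key Words:} Generalized spectrum; Walk-matrix; Level; Adjugate matrix; Smith Normal Form.\\
\noindent\textbf{AMS Classification:} 05C50

\section{Introduction}

How much of a graph can be recovered from its eigenvalues is one of the oldest questions of spectral graph theory; see the survey~\cite{DH}. More can be said when the complement is taken into account. The \emph{generalized spectrum} of a graph consists of its spectrum and that of its complement. A graph is \emph{determined by its generalized spectrum} (DGS) if these two spectra identify it up to isomorphism.

Wang and Xu~\cite{WX} connected this property with the arithmetic of the \emph{walk-matrix} $W=[e,Ae,\ldots,A^{n-1}e]$, where $A$ is the adjacency matrix of a graph $G$ on $n$ vertices and $e$ is the all-one vector. The best-known outcome is the following criterion.

\begin{them}[Wang~\cite{W13,W17}]\label{wang}
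A graph for which $2^{-\lfloor n/2\rfloor}\det W$ is an odd square-free integer is DGS.
\end{them}

Qiu, Wang, Wang and Zhang~\cite{QWWZ} strengthened this to a bound on the denominators of the orthogonal matrix relating $G$ to any graph $H$ with the same generalized spectrum; see Theorem~\ref{Main}. Their proof has two stages. The first finds a polynomial of degree $\rank_pW$ that annihilates $e$ modulo a prime $p$ for both graphs. For odd $p$ this takes a pigeonhole argument on the matrices $A+tee^{\T}$, and for $p=2$ it takes the parities of the coefficients of the characteristic polynomial. The second stage uses this polynomial to build reduced walk-matrices, and computes a Smith Normal Form.

There are three closely related later works. Wang, Tang and Wang~\cite{WTW}, building on~\cite{WWZ}, construct a common annihilating polynomial for all primes at once. They do so by factorizing the greatest common divisor of the characteristic polynomials of $A$ and $A+ee^{\T}$ over $\F_p$, and they too pass to reduced walk-matrices. Wang, Luo and Wang~\cite{WLW} sharpen the bound for odd $p$ by a longer argument with modules over $\Z/p^k\Z$. Xiang~\cite{X} recovers Theorem~\ref{wang} from a local theory of the lattices between $W\Z^n$ and its dual.

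In this paper we prove the theorem of~\cite{QWWZ} without either of its two stages. The key observation is that each entry of the orthogonal matrix, multiplied by the last invariant factor of $W$, is a coefficient of the remainder of a product $a(x)b(x)$ on division by the characteristic polynomial. Here $a$ and $b$ are explicit integral polynomials. The identity that yields this formula also shows that the remainder vanishes modulo $p$. The same method settles a question of~\cite{QWWZ} and a conjecture of~\cite{WLW}.

Section~2 sets up the notation and states the results. Sections~3 and~4 contain the proofs. Section~5 works through an example, and Section~6 concludes.

\section{Preliminaries and main results}

\subsection{Preliminaries}

From now on, $G$ is a simple graph on $n\ge2$ vertices with $\det W\ne0$, and $\phi=\det(xI-A)$. The rank of $W$ over $\F_p$ is denoted by $\rank_pW$. Write the Smith Normal Form of $W$ as
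\[
W=U\diag(d_1,\ldots,d_n)V,\qquad d_1\mid d_2\mid\cdots\mid d_n,
\]
with $U$ and $V$ unimodular. Then $d_nW^{-1}$ is integral, and $d_n$ has the same prime factors as $\det W$.

Let $\mathcal{Q}(G)$ be the set of rational orthogonal matrices $Q$ that are \emph{regular} (that is, $Qe=e$) and for which $Q^{\T}AQ$ is a $(0,1)$-matrix. The \emph{level} $\ell$ of $Q$ is the least common denominator of its entries, so $\ell\mid k$ exactly when $kQ$ is integral. These notions matter because $G$ is DGS if and only if every $Q\in\mathcal{Q}(G)$ has level one~\cite{JN,WX}.

\begin{Defi}
For $u,v\in\Q^n$, let $\ip{u}{v}=u^{\T}\adj(xI-A)\,v\in\Q[x]$.
\end{Defi}

This form is bilinear and symmetric. Since $\adj(xI-A)(xI-A)=\phi I$, we have
\begin{equation}\label{shift}
x\ip{u}{v}=\ip{u}{Av}+(u^{\T}v)\phi .
\end{equation}
Write $\frac{\phi(x)-\phi(y)}{x-y}=\sum_{k=0}^{n-1}\phi_k(x)y^k$, so that $\phi_k\in\Z[x]$ is monic of degree $n-1-k$. Substituting $y=A$ and using $\phi(A)=0$ gives $\adj(xI-A)=\sum_k\phi_kA^k$. Hence
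\begin{equation}\label{expand}
\ip{u}{v}=\sum_{k=0}^{n-1}(u^{\T}A^kv)\,\phi_k=(u^{\T}v)\,x^{n-1}+\text{lower terms}.
\end{equation}

\begin{lemma}\label{integral}
Let $Q\in\mathcal{Q}(G)$. If $u$ and $v$ both lie in $\Z^n$, or both lie in $Q\Z^n$, then $\ip{u}{v}\in\Z[x]$.
\end{lemma}

\begin{proof}
The matrices $A^k$ and $Q^{\T}A^kQ=(Q^{\T}AQ)^k$ are integral. Apply Eq.~\eqref{expand}.
\end{proof}

The next lemma is a form of Jacobi's classical theorem on the minors of an adjugate; see~\cite[Chapter~4]{Godsil} for its use in graph theory. It says that, modulo $\phi$, it does not matter how four vectors are paired.

\begin{lemma}\label{jacobi}
For all $s,t,u,v\in\Q^n$, we have $\ip{s}{t}\ip{u}{v}\equiv\ip{s}{v}\ip{u}{t}\pmod{\phi}$ in $\Q[x]$.
\end{lemma}

\begin{proof}
The difference of the two sides is the determinant of the $2\times2$ matrix $[s,u]^{\T}\adj(xI-A)\,[t,v]$. It vanishes at every root of $\phi$, because the adjugate of a singular matrix has rank at most one. These roots are simple: $A$ is diagonalizable, and its minimal polynomial has degree $n$ since $\det W\neq0$.
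\end{proof}

\subsection{Main Results}

\begin{them}\label{Main}
Let $G$ be a graph on $n\ge2$ vertices with $\det W\neq0$, and let $Q\in\mathcal{Q}(G)$ have level $\ell$.
\begin{enumerate}
\item[\textup{(i)}] If $p$ is an odd prime and $\rank_pW=n-1$, then $\ell\mid\frac{d_n}{p}$.
\item[\textup{(ii)}] The number $d_n$ is even, and $\ell\mid\frac{d_n}{2}$.
\end{enumerate}
\end{them}

With the additional hypothesis $\rank_2W=\lceil n/2\rceil$ in (ii), this is the main theorem of~\cite{QWWZ}. (The case $n=1$, where $d_1=1$, is tacitly excluded there.) The possibility of dropping that hypothesis is raised in~\cite[Section~5]{QWWZ}.

\begin{Cor}
If $d_{n-1}\le2$ and $d_n$ is square-free, then $G$ is DGS.
\end{Cor}

\begin{proof}
Every odd prime $p\mid d_n$ has $\rank_pW=n-1$. So the level of any $Q\in\mathcal{Q}(G)$ divides $d_n/p$ for every prime $p\mid d_n$, including $p=2$, and therefore equals one.
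\end{proof}

The graphs of Theorem~\ref{wang} with $n\ge2$ satisfy both conditions of the corollary~\cite[Lemma~3.5]{W17}. Our second theorem is a by-product of the method and is not used to prove Theorem~\ref{Main}.

\begin{them}\label{square}
Let $G$ be a graph on $n\ge2$ vertices with $\det W\neq0$, and let $Q\in\mathcal{Q}(G)$ have level $\ell$. Then $\ell^2\mid d_{n-1}d_n$.
\end{them}

Wang, Luo and Wang~\cite{WLW} proved this divisibility at the odd primes $p$ with $\rank_pW=n-1$, and conjectured it at all odd primes.

\section{Proof of Theorem~\ref{Main}}

\subsection{Main ideas}\label{ideas}

Fix an entry $q$ of $Q$ and write $q=u^{\T}v$, where $u$ is a column of $I$ and $v$ is a column of $Q$. Let $z^{\T}$ be the last row of $d_nW^{-1}$. Then, using Eq.~\eqref{expand} and $\phi_{n-1}=1$,
\begin{equation}\label{z}
z^{\T}W=(0,\ldots,0,d_n)\qquad\text{and}\qquad\ip{z}{e}=d_n .
\end{equation}
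We have $u,z,e\in\Z^n$ and $v,e\in Q\Z^n$. So by Lemma~\ref{integral} the polynomials
\[
a=\ip{u}{z}\qquad\text{and}\qquad b=\ip{v}{e}
\]
have integer coefficients. Lemma~\ref{jacobi} gives
\begin{equation}\label{key}
ab\equiv\ip{z}{e}\ip{u}{v}=d_n\ip{u}{v}\pmod\phi .
\end{equation}
Thus $d_n\ip{u}{v}=d_nq\,x^{n-1}+\cdots$ is the remainder of $ab$ on division by $\phi$. As $\phi$ is monic, this division takes place in $\Z[x]$ and commutes with reduction modulo a prime $p$. Hence $d_nq$ is an integer, and it is divisible by $p$ if
\begin{equation}\label{goal}
ab=0\quad\text{in the ring }R=\F_p[x]/(\phi).
\end{equation}
Since the entry $q$ is arbitrary, \emph{to prove $\ell\mid d_n/p$ it is enough to prove Eq.~\eqref{goal}.}

We use three more instances of Lemma~\ref{jacobi}. All the polynomials in them are integral by Lemma~\ref{integral}, and $\phi$ is monic, so they are equalities in $R$:
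\begin{equation}\label{three}
a^2=\ip{u}{u}\ip{z}{z},\qquad b^2=\ip{e}{e}\ip{v}{v},\qquad a\ip{e}{e}=d_n\ip{u}{e}.
\end{equation}

\subsection{The case that $p$ is odd}\label{odd}

\begin{proof}[Proof of Theorem~\ref{Main}~(i)]
Since $\rank_pW=n-1$, we have $p\mid d_n$, and the null space of $W^{\T}$ over $\F_p$ is a line. This line contains $z$ by Eq.~\eqref{z}, and it is $A$-invariant by the Cayley--Hamilton theorem. So $Az=\lambda z$ over $\F_p$ for some $\lambda\in\F_p$, and Eq.~\eqref{shift} gives $xa=\lambda a$ in $R$. Together with Eq.~\eqref{three}, this yields
\[
b(\lambda)^2a=ab^2=a\ip{e}{e}\ip{v}{v}=d_n\ip{u}{e}\ip{v}{v}=0\quad\text{in }R .
\]
Hence $b(\lambda)=0$ in $\F_p$ or $a=0$ in $R$. Either way $ab=b(\lambda)a=0$ in $R$, which is Eq.~\eqref{goal}.
\end{proof}

\subsection{The case $p=2$}\label{even}

\begin{proof}[Proof of Theorem~\ref{Main}~(ii)]
Every $w\in\Z^n$ satisfies $w^{\T}w\equiv e^{\T}w$ and $w^{\T}Aw\equiv0\pmod2$, the latter because $A$ is symmetric with zero diagonal. Replacing $w$ by $A^kw$, we get
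\[
w^{\T}A^{2k}w\equiv e^{\T}A^kw\quad\text{and}\quad w^{\T}A^{2k+1}w\equiv0\pmod2\qquad(k\ge0).
\]
Taking $w=e$ shows, by induction, that $e^{\T}A^ke$ is even for all $k\ge1$. In particular the second column of $W^{\T}W$ is even, so $\det W$ and $d_n$ are even. Taking $w=z$ now shows, by Eq.~\eqref{z}, that $z^{\T}A^kz$ is even for $0\le k\le n-1$.

By Eq.~\eqref{expand}, both $\ip{e}{Ae}$ and $\ip{z}{z}$ therefore vanish modulo $2$. So Eqs.~\eqref{shift} and~\eqref{three} give
\[
a^2=0\qquad\text{and}\qquad xb^2=\ip{e}{Ae}\ip{v}{v}=0\quad\text{in }R .
\]
In other words, $\phi\mid a^2$ and $\phi\mid xb^2$ in $\F_2[x]$, whence $\phi^2\mid x(ab)^2$. Since $x$ is square-free, unique factorization gives $\phi\mid ab$ in $\F_2[x]$, which is Eq.~\eqref{goal}.
\end{proof}

\begin{rem}
Several ingredients above are known. That the null line of $W^{\T}$ consists of eigenvectors, and that $e^{\T}A^ke$ is even for $k\ge1$, are observations from the work of Wang and Xu and of Wang~\cite{WX,W13,W17}. The polynomial $\ip{e}{e}$ appears in~\cite{WTW}, where multiplicities of irreducible factors are also halved, as in our last step. It appears in~\cite{X} as well, where the quotient of the dual of $W\Z^n$ by $W\Z^n$ is identified with $\Z[x]/(\phi,\ip{e}{e})$. What we add is the use of Eqs.~\eqref{key} and~\eqref{three} to read off the denominators of $Q$ directly.
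\end{rem}

\section{Proof of Theorem~\ref{square}}\label{sq}

\begin{proof}
Keep the notation of Section~\ref{ideas}, and let $y=b(A)u\in\Z^n$. Repeated use of Eq.~\eqref{shift} gives $\ip{s}{y}\equiv b\ip{s}{u}\pmod\phi$ for every $s\in\Q^n$. By Eq.~\eqref{key} and Lemma~\ref{jacobi},
\[
\ip{z}{y}\equiv ab\equiv d_n\ip{u}{v},\qquad
\ip{v}{y}\equiv\ip{v}{e}\ip{v}{u}\equiv\ip{v}{v}\ip{u}{e}\pmod\phi .
\]
All values of the form have degree less than $n$. So $\ip{z}{y}=d_n\ip{u}{v}$, and $\ip{v}{y}$ is the remainder of the integral polynomial $\ip{v}{v}\ip{u}{e}$ on division by $\phi$. The coefficients of $x^{n-1}$ give $z^{\T}y=d_nq$ and $v^{\T}y\in\Z$.

The $2\times n$ matrix $X=[z/d_n,\,v]^{\T}W$ is integral, by Eq.~\eqref{z} and because $Q^{\T}A^ke=(Q^{\T}AQ)^ke$. The $n\times2$ matrix $Y=[y,u]$ is integral too, and
\[
\det(XW^{-1}Y)=\det\begin{pmatrix}q&z^{\T}u/d_n\\ v^{\T}y&q\end{pmatrix}
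=q^2-\frac{(z^{\T}u)(v^{\T}y)}{d_n}.
\]
Substitute $W^{-1}=V^{-1}\diag(d_1^{-1},\ldots,d_n^{-1})U^{-1}$. By the Cauchy--Binet formula, the left side is an integral combination of the numbers $1/(d_id_j)$ with $i<j$, and each $d_id_j$ divides $d_{n-1}d_n$. Hence $d_{n-1}d_nq^2$ is an integer. This holds for every entry $q$ of $Q$, so $\ell^2\mid d_{n-1}d_n$.
\end{proof}

\section{An example}

Apart from Section~\ref{even}, the proofs apply to any symmetric integral matrix $A$ and integral vector $e$ with $\det W\ne0$, and any rational orthogonal $Q$ with $Qe=e$ and $Q^{\T}AQ$ integral. So they can be followed by hand on
\[
A=\begin{pmatrix}2&-7\\-7&0\end{pmatrix},\qquad
e=\begin{pmatrix}2\\1\end{pmatrix},\qquad
Q=\frac15\begin{pmatrix}3&4\\4&-3\end{pmatrix}.
\]
Here
\[
Q^{\T}AQ=\begin{pmatrix}-6&-1\\-1&8\end{pmatrix},\qquad
W=\begin{pmatrix}2&-3\\1&-14\end{pmatrix},\qquad
z=\begin{pmatrix}1\\-2\end{pmatrix},
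\]
with $(d_1,d_2)=(1,25)$ and $\phi=x^2-2x-49$. For the top left entry $q=3/5$ we find $a=x+14$, $b=2x-17$ and
\[
ab=2\phi+(15x-140).
\]
The leading coefficient of the remainder is $15=d_2q$. Modulo $5$ we have $\lambda=1$ and $b(1)=0$, and the remainder vanishes, as Section~\ref{odd} predicts. Moreover $\ell^2=25=d_1d_2$.

The bounds are also attained, at the prime $5$, by a graph. The $12$-vertex graph of~\cite[Section~4]{QWWZ} has $d_{11}=2$ and $d_{12}=2\cdot5^2\cdot1145387$, and it admits a matrix of level $5$.

\section{Conclusions}

We have derived the theorem of Qiu, Wang, Wang and Zhang from Jacobi's identity and division with remainder. The proof constructs no annihilating polynomial and no reduced walk-matrix. It needs no information on the rank of the second graph's walk-matrix modulo $p$, and it does not distinguish the parity of $n$. It also shows that $\ell\mid d_n/2$ and $\ell^2\mid d_{n-1}d_n$ for every graph with $n\ge2$ and $\det W\neq0$. Consequently $\ell\mid d_n/p$ for every prime $p$ dividing $d_n/d_{n-1}$, whatever the value of $\rank_pW$. A natural next question is how far these bounds can be lowered at the prime $2$.

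\end{document}
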